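\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Supp}{Supp}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[The entropy--drift gap in hyperbolic groups]{A short proof of the uniform entropy--drift gap in word hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gou\"ezel, Math\'eus and Maucourant have shown that, for a word distance on a
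hyperbolic group that is not virtually free, the ratio of entropy to drift
stays away from the growth rate, uniformly over the symmetric measures carried
by a given finite set. We give a short proof. A stopping time argument turns
the equality $h=\ell v$ into a pointwise upper bound on the Green function.
This bound alone forces the walk to fill a finite index subgroup and the
boundary to be totally disconnected. Admissible and non-admissible measures
are thus treated together, without Ancona inequalities, Liv\v{s}ic theory or
automatic structures. Uniformity follows from the same stopping time
inequalities and an $\ell^2$ identity.
\end{abstract}

\maketitle

\section{Main results}

Let $\Gamma$ be a nonelementary hyperbolic group, and let $d$ be the word
distance given by a finite symmetric generating set. Write $\abs{g}=d(e,g)$
and $B_n=B(e,n)$. A probability measure $\mu$ on $\Gamma$ defines a random
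walk $X_n=g_1\dotsm g_n$, whose increments are independent with law $\mu$.
Three numbers serve to compare $X_n$ with a point chosen uniformly in a ball.
With $H(\mu)=-\sum\mu(g)\log\mu(g)$ and $L(\mu)=\sum\mu(g)\abs{g}$, they are
the entropy, the drift and the growth rate:
\[
 h(\mu)=\lim\frac{H(\mu^{*n})}{n},\qquad
 \ell(\mu)=\lim\frac{L(\mu^{*n})}{n},\qquad
 v=\lim\frac{\log\abs{B_n}}{n}>0.
\]
They are related by Guivarc'h's inequality $h\leq\ell v$~\cite{Gui}. Our
purpose is to give a simple proof of the following result of Gou\"ezel,
Math\'eus and Maucourant, the main theorem of~\cite{GMM}.

\begin{thm}\label{thm:main}
Suppose that $\Gamma$ is not virtually free. For every finite set
$\Sigma\subset\Gamma$, there is $c<1$ such that all symmetric probability
measures $\mu$ with $\Supp\mu\subset\Sigma$ satisfy
\[
 h(\mu)\leq c\,\ell(\mu)v.
\]
\end{thm}

The proof in~\cite{GMM} distinguishes two cases, according to the index of the
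subgroup $\Gamma_\mu$ generated by $\Supp\mu$. In finite index, it starts from
the rigidity theorem of Blach\`ere, Ha\"{\i}ssinsky and Mathieu~\cite{BHM2},
which rests on Ancona's inequalities~\cite{Anc}. It then uses the H\"older
continuity of the Martin kernel, a Liv\v{s}ic theorem, the rationality of
translation lengths, and theorems of Bowditch and Swarup on the topology of
$\partial\Gamma$. In infinite index, it counts the quasi-convex points of
$\Gamma_\mu$ by means of a Markov chain over a geodesic automaton. Uniformity
is obtained from the continuity of entropy and drift, and from quantitative
estimates for walks on elementary groups.

As noted in~\cite{GMM}, the Liv\v{s}ic step can be replaced by an argument
with cross-ratios. Dussaule and Gekhtman~\cite{DG} take this route in
relatively hyperbolic groups. The rigidity theorem of~\cite{BHM2} has been
extended in~\cite{DG,GT,KZ}, always assuming that the group on which the walk
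lives is relatively hyperbolic, so these results do not cover arbitrary
subgroups of $\Gamma$. The recent proofs of the singularity conjecture for
Fuchsian groups~\cite{Ben,KT} concern the distance of the hyperbolic plane. We
are not aware of another proof of Theorem~\ref{thm:main} in full.

\medskip

We deduce the theorem from three statements. Call $\mu$ \emph{nonelementary}
if $\Gamma_\mu$ is neither finite nor virtually $\Z$. Let
\[
 F(x,y)=\Pbb(xX_n=y\text{ for some }n\geq0),
\]
which is the Green function normalized to be $1$ on the diagonal.

\begin{thm}\label{thm:green}
Let $\mu$ be symmetric, nonelementary and finitely supported. If
$h(\mu)=\ell(\mu)v$, then $\Gamma_\mu$ has finite index in $\Gamma$, and there
is $C$ such that
\begin{equation}\label{eq:twosided}
 C^{-1}e^{-vd(x,y)}\leq F(x,y)\leq Ce^{-vd(x,y)}
 \qquad\text{for all }x,y\in\Gamma_\mu.
\end{equation}
\end{thm}

\begin{thm}\label{thm:free}
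If some symmetric, nonelementary, finitely supported measure satisfies
$h=\ell v$, then $\Gamma$ is virtually free.
\end{thm}

\begin{thm}\label{thm:limit}
Let $\mu_i$ be symmetric nonelementary measures supported in a fixed finite
set $\Sigma$, with $h(\mu_i)/\ell(\mu_i)\to v$. Then some symmetric,
nonelementary, finitely supported measure satisfies $h=\ell v$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from these statements]
If the theorem fails, there are symmetric measures $\mu_i$ supported in
$\Sigma$ with $h(\mu_i)>(1-1/i)\ell(\mu_i)v$. They have positive entropy, so
they are nonelementary, and $h(\mu_i)/\ell(\mu_i)\to v$. By
Theorems~\ref{thm:limit} and~\ref{thm:free}, the group $\Gamma$ is virtually
free.
\end{proof}

Let us indicate where the simplifications come from.
\begin{itemize}
\item Theorem~\ref{thm:green} replaces both the rigidity theorem
 of~\cite{BHM2} and the counting theorem of~\cite{GMM}. We prove the upper
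 bound in~\eqref{eq:twosided} first. It needs only the trivial inequality
 $F(x,z)\geq F(x,y)F(y,z)$, so the geometry of $\Gamma_\mu$ plays no role. The
 lower bound and the finiteness of the index then follow together, from a
 geometric series and the pigeonhole principle.
\item Theorem~\ref{thm:free} is deduced from~\eqref{eq:twosided}. It is
 observed in~\cite{GMM} that the case $C=1$ is easy, because $d$ takes integer
 values. By passing to a minimal set, as in the theorem of Gottschalk and
 Hedlund~\cite{GoHe}, we make this observation work for every $C$. No H\"older
 estimates or translation lengths are needed.
\item For Theorem~\ref{thm:limit}, we keep the plan of~\cite[Section~5]{GMM},
 in which the walk is observed when it jumps out of an elementary subgroup.
 One $\ell^2$ identity replaces the spectral gap estimate and the Nash
 inequality used there, and the stopping time inequalities replace the
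 continuity theorems.
\end{itemize}
The auxiliary theorems of~\cite{GMM} also apply to some measures that are
non-symmetric or have infinite support. We do not reprove these extensions,
which Theorem~\ref{thm:main} does not involve.

Section~\ref{sec:general} lists the classical facts we quote and proves two
general lemmas. Sections~\ref{sec:green}, \ref{sec:free} and~\ref{sec:limit}
contain the proofs of Theorems~\ref{thm:green}, \ref{thm:free}
and~\ref{thm:limit}, in this order.

\section{General facts on random walks in hyperbolic groups}
\label{sec:general}

\subsection{Hyperbolic groups}

We write $(x|y)_p=\frac12(d(p,x)+d(p,y)-d(x,y))$, and omit $p$ when $p=e$. Fix
$\delta$ such that
\begin{equation}\label{eq:hyp}
 (x|z)_p\geq\min\bigl((x|y)_p,(y|z)_p\bigr)-\delta
 \qquad\text{for all }p,x,y,z\in\Gamma.
\end{equation}
Up to a bounded error, $(x|y)_p$ is the distance from $p$ to a geodesic
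$[x,y]$. Geodesics $[p,x]$ and $[p,y]$ stay boundedly close until time
$(x|y)_p$.

For $\xi\in\partial\Gamma$, set $(x|\xi)=\limsup_{z\to\xi}(x|z)$, where
$z\in\Gamma$. This number is at most $\abs{x}$, is upper semicontinuous in
$\xi$, and exceeds the corresponding $\liminf$ by at most $\delta$. A
\emph{horofunction at $\xi$} is a pointwise limit $b$ of functions
$d(\cdot,z_n)-\abs{z_n}$ with $z_n\to\xi$. It is integer valued and
$1$-Lipschitz, with $b(e)=0$ and $b(x)=\abs{x}-2(x|\xi)+O(1)$.

We use the following standard facts.
\begin{enumerate}
\item[(G1)] There is $C$ such that $\abs{B_n}\leq Ce^{vn}$ for all
 $n$~\cite{Coo}.
\item[(G2)] If $\partial\Gamma$ is totally disconnected, then $\Gamma$ is
 virtually free~\cite[Theorem~8.1]{KB}.
\item[(G3)] Nonelementary subgroups contain a free group of rank two. Finite
 index subgroups act minimally on $\partial\Gamma$~\cite[Chapter~8]{GH}.
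\item[(G4)] An infinite elementary subgroup has $O(n)$ points in $B_n$, and its
 limit set $P$ consists of two points. The stabilizer $E$ of $P$ is elementary
 and acts properly discontinuously on $\partial\Gamma\setminus P$. If
 $g\notin E$, then $gP\cap P=\emptyset$~\cite[Chapter~8]{GH}.
\end{enumerate}

\subsection{Random walks}

From here to the end of Section~\ref{sec:free}, the measure $\mu$ is
symmetric, nonelementary and finitely supported. We set $\Lambda=\Gamma_\mu$
and $R=\max\{\abs{g}:\mu(g)>0\}$. Unless otherwise stated, $C$ and $O(1)$
depend only on $(\Gamma,d,\mu)$, and $C$ may change from line to line. We quote
two more facts.
\begin{enumerate}
\item[(W1)] There is $\rho<1$ such that $\mu^{*n}(g)\leq\rho^n$ for all $g$ and
 $n$, by (G3) and Kesten's theorem~\cite{Kes}. In particular $h>0$, and hence
 $\ell>0$.
\item[(W2)] Almost surely, $X_n$ converges to a point
 $X_\infty\in\partial\Gamma$. The law $\nu$ of $X_\infty$, called the exit
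 measure, has no atom. It is the only probability measure on $\partial\Gamma$
 with $\mu*\nu=\nu$~\cite[Section~7]{Kai}.
\end{enumerate}

The function $F$ is symmetric and left-invariant, and $F(x,y)>0$ exactly when
$x^{-1}y\in\Lambda$. By the Markov property, $F(x,z)\geq F(x,y)F(y,z)$, so the
Green distance $d_\mu=-\log F$ satisfies the triangle inequality. A function
$u$ on $\Gamma$ is \emph{harmonic at $x$} if $u(x)=\sum\mu(g)u(xg)$. The
function $F(\cdot,z)$ is harmonic outside of $z$. If $u\geq0$ is harmonic
everywhere, then $u(x)\geq F(x,y)u(y)$.

The next lemma says that the walk produces little cancellation. Both assertions
are well known, and the second is a version of~\cite[Lemma~3]{AL}.

\begin{lem}\label{lem:cancel}
\begin{enumerate}
\item We have $\sup_{x\in\Gamma}\int(x|\xi)\dd\nu(\xi)<\infty$.
\item There is a finite set $T\subset\Lambda$ such that, for all
 $x,y\in\Gamma$, some $t\in T$ satisfies $\abs{xty}\geq\abs{x}+\abs{y}-C$.
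\end{enumerate}
\end{lem}

\begin{proof}
Let $p(r)=\sup_x\Pbb(\exists n,\ (x|X_n)\geq r)$. Suppose that $p(r)$ does not
tend to $0$. Then there are points $x_r$ for which the events
$\{\exists n,\ (x_r|X_n)\geq r\}$ have probability bounded from below. Along a
subsequence, $x_r$ converges to some $\xi\in\partial\Gamma$. With positive
probability, infinitely many events of this subsequence occur, and then
$X_\infty=\xi$. This contradicts (W2), so $p(r)\to0$.

The first position $y$ of the walk with $(x|y)\geq s$ satisfies
$(x|y)\leq s+R$. Moreover, $(x|z)_y\geq(x|z)-(x|y)$ for every $z$, by the
triangle inequality. The Markov property gives $p(s+R+r)\leq p(s)p(r)$, so $p$
decays exponentially. As $(x|X_\infty)\leq\sup_n(x|X_n)+\delta$, this
proves~(1).

Fix $r$ with $p(r)\leq1/4$, then $n$ with
$\Pbb(\abs{X_n}\leq2r+\delta)\leq1/4$, and let $T=\Supp\mu^{*n}$. Since $X_n$
and $X_n^{-1}$ have the same law, some $t\in T$ satisfies $(x^{-1}|t)<r$,
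$(t^{-1}|y)<r$ and $\abs{t}>2r+\delta$. Then $\abs{ty}\geq\abs{y}$ and
$(t|ty)=\abs{t}-(t^{-1}|y)>r+\delta$. By~\eqref{eq:hyp}, we get
$(x^{-1}|ty)<r+\delta$, whence $\abs{xty}\geq\abs{x}+\abs{y}-2r-2\delta$.
\end{proof}

\subsection{Stopping times}

We will access entropy and drift through the following lemma. It combines
one-sided forms of three known results: the equality between entropy and Green
speed~\cite{BP,BHM1}, the scaling of entropy and drift under a stopping
time~\cite{For}, and Furstenberg's integral formula for the drift.

\begin{lem}\label{lem:stop}
Let $\tau\geq1$ be a stopping time with finite mean, and let $\lambda$ be the
law of $X_\tau$. Then
\begin{gather}
 h(\mu)\,\E\tau\leq\E\,d_\mu(e,X_\tau)\leq H(\lambda),\label{eq:stop-h}\\
 \ell(\mu)\,\E\tau\geq L(\lambda)-2\iint(g^{-1}|\xi)\dd\lambda(g)\dd\nu(\xi).
 \label{eq:stop-l}
\end{gather}
\end{lem}

\begin{proof}
Iterating $\tau$ gives stopping times $\tau_k$ such that $(X_{\tau_k})$ is the
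random walk driven by $\lambda$, and $\tau_k/k\to\E\tau$ almost surely.

By Kingman's theorem, $d_\mu(e,X_n)/n$ converges almost surely and in mean to
a constant $\ell_G$. By (W1),
$\sum_{g\in B_{Rn}}F(e,g)\leq\sum_k\min(1,\abs{B_{Rn}}\rho^k)\leq Cn$. Jensen's
inequality then gives
\[
 H(\mu^{*n})-\E\,d_\mu(e,X_n)=\E\log\frac{F(e,X_n)}{\mu^{*n}(X_n)}\leq\log(Cn),
\]
so $h\leq\ell_G$. By the triangle inequality and the law of large numbers,
$\ell_G\,\E\tau=\lim d_\mu(e,X_{\tau_k})/k\leq\E\,d_\mu(e,X_\tau)$. Together
with $\lambda(g)\leq F(e,g)$, this proves~\eqref{eq:stop-h}.

Next, $\ell(\mu)\,\E\tau=\lim\abs{X_{\tau_k}}/k=\lim L(\lambda^{*k})/k$, and
\[
 L(\lambda^{*(k+1)})-L(\lambda^{*k})
 =\int\E\bigl(\abs{gX_{\tau_k}}-\abs{X_{\tau_k}}\bigr)\dd\lambda(g)
 =L(\lambda)-2\int\E\,(g^{-1}|X_{\tau_k})\dd\lambda(g).
\]
We have $X_{\tau_k}\to X_\infty$, and $(g^{-1}|X_{\tau_k})$ is bounded by the
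$\lambda$-integrable function $\abs{g}$. Fatou's lemma and averaging in $k$
give~\eqref{eq:stop-l}.
\end{proof}

\section{The Green function in the equality case}
\label{sec:green}

This section contains the proof of Theorem~\ref{thm:green}. We assume
throughout that $h=\ell v$.

\subsection{The upper bound}

For $g\in\Lambda$, let
\[
 q(g)=d_\mu(e,g)-v\abs{g}.
\]
By Lemmas~\ref{lem:stop} and~\ref{lem:cancel}(1), there is $C$ such that
\begin{equation}\label{eq:fair}
 \E\,q(X_\tau)\geq-C\qquad\text{for every stopping time $\tau\geq1$ with finite mean.}
\end{equation}
The idea is that a single element $w$ with $q(w)$ very negative would
contradict this inequality: one could wait until the walk traces $w$, and then
stop.

\begin{prop}\label{prop:upper}
We have $F(x,y)\leq Ce^{-vd(x,y)}$ for all $x,y\in\Gamma$. Moreover, there is
$s$ such that the sets
\[
 A_n=\{g\in\Lambda: n\leq\abs{g}<n+R,\ q(g)\leq s\}
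\]
satisfy $\abs{A_n}\geq C^{-1}e^{vn}$ for all $n\geq1$.
\end{prop}

\begin{proof}
Let $\sigma_n$ be the first time $k$ at which $\abs{X_k}\geq n$. It has finite
mean by (W1). Since $\Pbb(X_{\sigma_n}=g)\leq F(e,g)=e^{-v\abs{g}-q(g)}$, fact
(G1) gives
\begin{equation}\label{eq:tail}
 \Pbb(q(X_{\sigma_n})\geq s)\leq\abs{B_{n+R}}\,e^{-vn-s}\leq Ce^{-s}.
\end{equation}
In particular, the positive part of $q(X_{\sigma_n})$ has bounded expectation.
For $s>0$, apply~\eqref{eq:fair} to the minimum of $\sigma_n$ and the hitting
time of $\{q\leq-s\}$. We get
\[
 -C\leq-s\,\Pbb(\exists k\leq\sigma_n,\ q(X_k)\leq-s)+C.
\]
Letting $n\to\infty$, we see that the walk hits $\{q\leq-s\}$ with probability
at most $C/s$. In view of this and of~\eqref{eq:tail}, we can fix $s$ such that
\begin{equation}\label{eq:half}
 \Pbb(\exists k,\ q(X_k)\leq-s)<1/2,\qquad
 \Pbb(X_{\sigma_n}\in A_n)\geq1/2\quad\text{for all }n\geq1.
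\end{equation}
By the second inequality, the walk visits $A=\bigcup A_n$ infinitely often with
probability at least $1/2$.

Let $w\in\Lambda$. For each $g\in A$, Lemma~\ref{lem:cancel}(2) and the
triangle inequality for $d_\mu$ provide $t\in T$ with
$q(gtw)\leq s+q(w)+C_0$, where $C_0$ depends neither on $g$ nor on $w$. Suppose
that $q(w)\leq-2s-C_0$. Then, from every point of $A$, the walk hits
$\{q\leq-s\}$ with probability at least $\min_{t\in T}F(e,tw)>0$. By L\'evy's
zero-one law, almost every trajectory that visits $A$ infinitely often hits
$\{q\leq-s\}$. This contradicts~\eqref{eq:half}.

Hence $q$ is bounded from below, which is the upper bound on $F$. Finally,
$1/2\leq\sum_{g\in A_n}F(e,g)\leq Ce^{-vn}\abs{A_n}$.
\end{proof}

\subsection{Propagation along geodesics}

The next lemma moves a lower bound on a harmonic function from a point $x$ to a
point $p$ lying between $x$ and the pole. On its way to the pole, the walk has
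to cross the sphere centered at $x$ that passes through $p$. This sphere has
$O(e^{vk/2})$ points at distance $k$ from $p$, while the detour through such a
point costs a factor $e^{-vk}$. Thus only the points close to $p$ matter.
Barriers are used in a related way in~\cite{Gou}, to prove Ancona inequalities.

\begin{lem}\label{lem:prop}
For every $M>0$, there is $M'$ with the following property. Let $b$ be either
$d(\cdot,z)$ for some $z\in\Gamma$, or a horofunction. Let
$u:\Gamma\to[0,\infty)$ be harmonic, except possibly at $z$ in the first case.
Let $x,p\in\Gamma$, and assume that
\[
 u\leq e^{M-vb},\qquad u(x)\geq e^{-M-vb(x)},\qquad d(x,p)+b(p)\leq b(x)+M.
\]
Then some point $y$ with $d(p,y)\leq M'$ satisfies $u(y)\geq e^{-M'-vb(p)}$.
\end{lem}

\begin{proof}
In this proof, constants may depend on $M$. Let
\[
 W=\{y\in\Gamma:\abs{d(x,y)-d(x,p)}\leq M+R\}.
\]
Start the walk at $x$, and stop it as soon as its distance to $x$ is at least
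$d(x,p)-M$. It stops in $W$. In the first case, it does not meet $z$ earlier,
since $d(x,z)\geq d(x,p)-M$. Optional stopping and
Proposition~\ref{prop:upper} give
\[
 u(x)\leq\sum_{y\in W}F(x,y)u(y)\leq Ce^{-vd(x,p)}\sum_{y\in W}u(y).
\]
As $b(x)\leq d(x,p)+b(p)$, we deduce that
\begin{equation}\label{eq:wall}
 \sum_{y\in W}u(y)\geq C^{-1}e^{-vb(p)}.
\end{equation}

Consider $y\in W$ with $d(p,y)=k$. Then $(x|y)_p=k/2+O(1)$. Hence $y$ is within
$k/2+O(1)$ of a point of a fixed geodesic $[p,x]$, located at distance
$k/2+O(1)$ from $p$. By (G1), there are at most $Ce^{vk/2}$ such points $y$.

If $b=d(\cdot,z)$, we have $(x|z)_p\leq M/2$. When $k$ is large in terms of
$M$, inequality~\eqref{eq:hyp} forces $(y|z)_p\leq M/2+\delta$, that is,
\[
 b(y)\geq b(p)+k-M-2\delta.
\]
The same holds for a horofunction, since it coincides on $\{x,p,y\}$ with some
$d(\cdot,z)-\abs{z}$. Therefore, for large $k_0$, the points with $k\geq k_0$
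contribute at most $Ce^{-vb(p)}\sum_{k\geq k_0}e^{-vk/2}$ to the sum
in~\eqref{eq:wall}. We can choose $k_0$, in terms of $M$, so that this is at
most half of the right-hand side of~\eqref{eq:wall}. There remain at most
$\abs{B_{k_0}}$ terms, and the largest one gives the point $y$.
\end{proof}

\subsection{The lower bound}

Let $w\in\Gamma$. The constants below do not depend on $w$. We first show that
$w$ appears, up to a bounded error, along a geodesic from $e$ to a point of
$A=\bigcup A_n$. This is an insertion argument of the kind used to prove growth
tightness~\cite{AL,Yan}.

\begin{lem}\label{lem:word}
There are $g\in\Lambda$ and $z\in A$ such that $e,g,gw,z$ are within $O(1)$ of
four points that lie in this order on a geodesic.
\end{lem}

\begin{proof}
For $a,a'\in A$, apply Lemma~\ref{lem:cancel}(2) twice to choose $t,t'\in T$
such that $\Phi(a,a')=atwt'a'$ has length $\abs{a}+\abs{w}+\abs{a'}+O(1)$. Any
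geodesic from $e$ to $\Phi(a,a')$ passes within $O(1)$ of $a$ and $at$ at time
$\abs{a}+O(1)$, and within $O(1)$ of $atw$ at time $\abs{a}+\abs{w}+O(1)$.

For $0<j<n$, let $Y_j=\Phi(A_j\times A_{n-j})$. A point of $Y_j$ leaves $O(1)$
possibilities for $(a,t,t')$, and these determine $a'$. Hence
$\abs{Y_j}\geq C^{-1}e^{vn}$, by Proposition~\ref{prop:upper}. The $n-1$ sets
$Y_j$ all lie in $B_{n+\abs{w}+C}$, which has at most $Ce^{v\abs{w}}e^{vn}$
points. If $n$ is large, some point therefore belongs to more than $\abs{w}$ of
them. In particular, it belongs to $Y_j\cap Y_k$ for some $k\geq j+\abs{w}$.
Take for $g$ the prefix $at$ of its expression as a point of $Y_j$, and for
$z\in A_k$ the first factor of its expression as a point of $Y_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Take $g$ and $z$ as in Lemma~\ref{lem:word}. Since $z\in A$, we have
$F(e,z)\geq e^{-s-v\abs{z}}$. Thanks to Proposition~\ref{prop:upper}, we can
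apply Lemma~\ref{lem:prop} with $u=F(\cdot,z)$, $x=e$ and $p=g$. It gives a
point $y$ with
\[
 d(y,g)\leq C,\qquad F(z,y)=F(y,z)\geq C^{-1}e^{-vd(y,z)}.
\]
Apply it again with $u=F(\cdot,y)$, $x=z$ and $p=gw$. It gives a point $y'$
with
\[
 d(y',gw)\leq C,\qquad F(y,y')=F(y',y)\geq C^{-1}e^{-v\abs{w}}.
\]
These values of $F$ are positive and $z\in\Lambda$, so $y,y'\in\Lambda$. Thus
the arbitrary element $w$ of $\Gamma$ is at bounded distance from
$g^{-1}y'\in\Lambda$, and $\Lambda$ has finite index.

If $w\in\Lambda$, then $g^{-1}y$ and $y'^{-1}gw$ belong to a fixed finite
subset of $\Lambda$. Hence
\[
 F(e,w)=F(g,gw)\geq F(g,y)F(y,y')F(y',gw)\geq C^{-1}e^{-v\abs{w}}.\qedhere
\]
\end{proof}

\section{Disconnecting the boundary}
\label{sec:free}

We now prove Theorem~\ref{thm:free}. We still assume that $h=\ell v$, so
$\Lambda$ has finite index and~\eqref{eq:twosided} holds. We need one lemma on
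each of the distances $d_\mu$ and $d$.

The first one is a special case of Ancona's description of the Martin
boundary~\cite{Anc}. Here it follows from Lemma~\ref{lem:prop} and the
classical argument of subtracting one harmonic function from another.

\begin{lem}\label{lem:martin}
For $x\in\Lambda$ and $\xi\in\partial\Gamma$, the ratio $F(x,z)/F(e,z)$ has a
limit $K(x,\xi)$ as $z\in\Lambda$ tends to $\xi$. This limit is continuous in
$\xi$, and
\begin{equation}\label{eq:martin}
 \log K(x,\xi)=2v(x|\xi)-v\abs{x}+O(1).
\end{equation}
\end{lem}

\begin{proof}
Fix a horofunction $b$ at $\xi$ and a geodesic ray $(p_n)$ from $e$ to $\xi$,
so that $b(p_n)=-n+O(1)$. Let $u\geq0$ be a nonzero harmonic function that
vanishes outside $\Lambda$, with $ue^{vb}$ bounded. We claim that $ue^{vb}$ is
bounded away from $0$ on $\Lambda$. Indeed $u(e)>0$, because the walk is
irreducible on $\Lambda$. Lemma~\ref{lem:prop}, with $x=e$ and $p=p_n$, gives
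$\kappa>0$ and points $y_n\in\Lambda$ tending to $\xi$ such that
$u(y_n)\geq\kappa e^{v\abs{y_n}}$. For $x\in\Lambda$, we get
\[
 u(x)\geq F(x,y_n)u(y_n)\geq C^{-1}\kappa\,e^{-v(d(x,y_n)-\abs{y_n})}.
\]
The claim follows by letting $n\to\infty$.

Let $u_1$ and $u_2$ be two pointwise limits of $F(\cdot,z)/F(e,z)$ along
sequences tending to $\xi$. They are harmonic, vanish outside $\Lambda$, and
are comparable to $e^{-vb}$ on $\Lambda$ by~\eqref{eq:twosided}. Let
$\theta=\inf_\Lambda u_1/u_2$. If $u_1-\theta u_2$ were nonzero, the claim
would bound it from below by a positive multiple of $u_2$, contradicting the
definition of $\theta$. So $u_1=\theta u_2$, and $\theta=1$ since
$u_1(e)=u_2(e)=1$. Hence the limit exists. As it exists at every $\xi$, it is
continuous. Finally, \eqref{eq:martin} follows from~\eqref{eq:twosided}.
\end{proof}

The second lemma is also known, see~\cite{CP}.

\begin{lem}\label{lem:horo}
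There are finitely many horofunctions at each point $\xi\in\partial\Gamma$.
\end{lem}

\begin{proof}
Let $(p_n)$ be a geodesic ray from $e$ to $\xi$, and let $D_n=B(p_n,r)$, where
$r$ is large in terms of $\delta$. Fix $x$. If $n$ is large, geodesics from $x$
to points close enough to $\xi$ meet $D_n$. Every horofunction $b$ at $\xi$
then satisfies $b(x)=\min_{y\in D_n}(d(x,y)+b(y))$. As horofunctions vanish at
$e$, the difference of two distinct horofunctions at $\xi$ is therefore
nonconstant on $D_n$ for all large $n$. But, modulo constants, the number of
integer valued $1$-Lipschitz functions on $D_n$ is finite and independent
of~$n$.
\end{proof}

If $d_\mu$ were exactly $vd$, the continuous function $\log K(x,\cdot)$ would
take its values in $v\Z$, and this would disconnect the boundary. In general,
we show that it omits a suitable value, which is enough.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
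For $z\in\Lambda$, let $\omega_z=d_\mu(\cdot,z)-vd(\cdot,z)$.
By~\eqref{eq:twosided}, these functions on $\Lambda$ are uniformly bounded. Let
$\Omega\subset\partial\Gamma\times\R^\Lambda$ be the set of limit points of
$(z,\omega_z)$ as $z$ tends to infinity, for the product topology. It is
compact, nonempty, and invariant under the action
$g\cdot(\xi,\omega)=(g\xi,\omega(g^{-1}\cdot))$ of $\Lambda$. For each
$(\xi,\omega)\in\Omega$, there is a horofunction $b$ at $\xi$ such that
\begin{equation}\label{eq:omega}
 \omega(e)-\omega(x)=\log K(x,\xi)+vb(x)\qquad\text{for all }x\in\Lambda.
\end{equation}

Let $Z$ be a minimal nonempty closed invariant subset of $\Omega$. By (G3), it
projects onto $\partial\Gamma$. The sets $\{\sup\omega\leq a\}$ are closed and
invariant, so $\sup\omega$ is constant on $Z$. Hence, by~\eqref{eq:omega}, a
point of $Z$ is determined by $\xi$ and $b$. By Lemma~\ref{lem:horo}, the
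fibers of $Z\to\partial\Gamma$ are finite.

Fix $\eta\in\partial\Gamma$. Choose $x_n\in\Lambda$ tending to $\eta$, such
that $x_n^{-1}$ tends to some point $\eta'$. There are finitely many numbers
$\omega(e)-\omega'(e)$ with $(\eta,\omega)$ and $(\eta',\omega')$ in $Z$.
Choose $t\in\R$ such that none of them belongs to $t+v\Z$. By compactness of
$Z$, this remains true when $\eta$ and $\eta'$ are replaced by any points of
small enough neighborhoods $U$ and $U'$. Apply this to a point
$(\xi,\omega)\in Z$ and to its image under $x_n^{-1}$. Since $b$ is integer
valued, \eqref{eq:omega} shows that the continuous function
\[
 f_n(\xi)=\log K(x_n,\xi)+v\abs{x_n}-t
\]
satisfies
\begin{equation}\label{eq:omit}
 f_n(\xi)\notin v\Z\qquad\text{if $\xi\in U$ and $x_n^{-1}\xi\in U'$.}
\end{equation}

By~\eqref{eq:martin}, we have $f_n(\xi)=2v(x_n|\xi)+O(1)$, uniformly in $n$ and
$\xi$. Take a large integer $M$, then $n$ large in terms of $M$, and let
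$V=\{f_n\geq2vM\}$. This closed set contains $\eta$, because
$(x_n|\eta)\to\infty$. All its points satisfy $(x_n|\xi)\geq M-O(1)$. Thus, for
large $M$, it lies in any prescribed neighborhood of $\eta$, and in particular
in $U$. If some $\xi$ had $f_n(\xi)=2vM$, then
\[
 (x_n^{-1}|x_n^{-1}\xi)=\abs{x_n}-(x_n|\xi)+O(1)=\abs{x_n}-M+O(1).
\]
For large $n$, this gives $x_n^{-1}\xi\in U'$, contrary to~\eqref{eq:omit}.
Hence $V=\{f_n>2vM\}$ is also open.

Every point of $\partial\Gamma$ thus has arbitrarily small neighborhoods that
are open and closed. By (G2), the group $\Gamma$ is virtually free.
\end{proof}

\section{Limits of maximizing sequences}
\label{sec:limit}

It remains to prove Theorem~\ref{thm:limit}. The difficulty is that $\mu_i$ may
converge to an elementary measure. As in~\cite[Section~5]{GMM}, we separate the
frequent jumps, which generate an elementary group, from the others. The
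measures $\lambda_i$ and $\lambda'$ below, and the division into two cases,
come from that paper.

Let $\epsilon_i$ be the largest number such that
$\{g:\mu_i(g)\geq\epsilon_i\}$ generates a nonelementary group. After passing
to a subsequence, $\mu_i(g)/\epsilon_i$ has a limit $r(g)\in[0,\infty]$ for
every $g$. The set $\{r>0\}$ generates a nonelementary group. By maximality of
$\epsilon_i$, the group $\Gamma_\infty$ generated by $\{r=\infty\}$ is
elementary (and possibly trivial). If $\Gamma_\infty$ is finite, let
$E=\Gamma_\infty$. Otherwise, let $E$ be the stabilizer of its limit set $P$.
In both cases, $E$ is elementary.

Write $\mu_i=\alpha_i+m_i\beta_i$, where $\alpha_i$ is the restriction of
$\mu_i$ to $E$ and $\beta_i$ is a probability measure on $\Sigma\setminus E$.
Then $m_i/\epsilon_i\to\sum_{g\notin E}r(g)\in(0,\infty)$, and $\beta_i$
converges to a symmetric probability measure $\beta$ with support
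$\{r>0\}\setminus E$.

The first increment outside $E$ occurs at a time of mean $1/m_i$. The position
of the walk at this time has law
\[
 \lambda_i=u_i*\beta_i,\qquad\text{where }u_i=m_i\sum_{n\geq0}\alpha_i^{*n}
\]
is a probability measure on $E$. By the Markov property, the exit measure
$\nu_i$ of $\mu_i$ satisfies $\nu_i=\lambda_i*\nu_i$. Lemma~\ref{lem:stop},
applied at the $k$-th increment outside $E$, gives
\begin{equation}\label{eq:ratio}
 \frac{h(\mu_i)}{\ell(\mu_i)}
 \Bigl(L(\lambda_i^{*k})-2\iint(g^{-1}|\xi)\dd\lambda_i^{*k}(g)\dd\nu_i(\xi)\Bigr)
 \leq H(\lambda_i^{*k}).
\end{equation}

We have $u_i=m_i\delta_e+\alpha_i*u_i$. Taking the scalar product with $u_i$ in
$\ell^2(E)$, we obtain
\[
 \frac12\sum_{g\in E}\alpha_i(g)\norm{\delta_g*u_i-u_i}_2^2
 =m_i\bigl(u_i(e)-\norm{u_i}_2^2\bigr)\leq m_i.
\]
If $r(g)=\infty$, then $\alpha_i(g)/m_i\to\infty$. These elements generate
$\Gamma_\infty$, so
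\begin{equation}\label{eq:invariant}
 \norm{\delta_g*u_i-u_i}_2\to0\qquad\text{for every }g\in\Gamma_\infty.
\end{equation}

\medskip

\emph{Suppose that $\Gamma_\infty$ is finite.} By~\eqref{eq:invariant}, $u_i$
converges to the uniform measure $\pi$ on $E$. The measures $\lambda_i$, which
live on the finite set $E\Sigma$, converge to $\lambda=\pi*\beta$. The measure
$\lambda'=\pi*\beta*\pi$ is symmetric and finitely supported. It is
nonelementary, since $\Gamma_{\lambda'}$ contains $E$ and $\Supp\beta$.

Any weak limit $\nu$ of the $\nu_i$ satisfies $\nu=\pi*\beta*\nu$, hence
$\pi*\nu=\nu$ and $\lambda'*\nu=\nu$. By (W2), $\nu$ is the exit measure of
$\lambda'$. Upper semicontinuity and Lemma~\ref{lem:cancel}(1) give
$\limsup_i\int(g^{-1}|\xi)\dd\nu_i(\xi)\leq C$, with $C$ independent of $g$.
Letting $i\to\infty$ in~\eqref{eq:ratio}, we get
\[
 v\bigl(L(\lambda^{*k})-2C\bigr)\leq H(\lambda^{*k})\qquad\text{for all }k\geq1.
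\]
Since $(\lambda')^{*k}=\lambda^{*k}*\pi$, replacing $\lambda$ by $\lambda'$
changes both sides by a bounded amount. Dividing by $k$ and letting
$k\to\infty$ gives $v\ell(\lambda')\leq h(\lambda')$. So $\lambda'$ is the
required measure.

\medskip

\emph{Suppose that $\Gamma_\infty$ is infinite.} We show that this cannot
happen. If $g_1,\dotsc,g_N$ are distinct elements of $\Gamma_\infty$,
then~\eqref{eq:invariant} gives
$1\geq\sum_ju_i(g_j^{-1}x)\geq Nu_i(x)-o(1)$, uniformly in $x$. Hence
$\norm{\lambda_i}_\infty\leq\norm{u_i}_\infty\to0$, and
$L(\lambda_i)\to\infty$.

The measures $\lambda_i$ live on $Y=E\cdot(\Sigma\setminus E)$. The set
$Y^{-1}$ accumulates only on the finite set
$\bigcup_{g\in\Sigma\setminus E}g^{-1}P$, which is disjoint from $P$ by (G4).
So there is an open neighborhood $U$ of $P$ in $\partial\Gamma$ such that
$(g^{-1}|\xi)$ is bounded for $g\in Y$ and $\xi\in U$. By proper discontinuity,
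the number of $a\in E$ with $a\xi\notin U$ is bounded uniformly in
$\xi\in\partial\Gamma$. As $\nu_i=u_i*(\beta_i*\nu_i)$, we get
$\nu_i(U^c)\leq C\norm{u_i}_\infty\to0$. Therefore
\[
 \iint(g^{-1}|\xi)\dd\lambda_i(g)\dd\nu_i(\xi)
 \leq C+\nu_i(U^c)L(\lambda_i)=o(L(\lambda_i)),
\]
and~\eqref{eq:ratio} with $k=1$ gives
$H(\lambda_i)\geq(v-o(1))L(\lambda_i)$. On the other hand, Jensen's inequality
gives
\[
 H(\lambda_i)\leq\frac v2L(\lambda_i)+\log\sum_{g\in Y}e^{-v\abs{g}/2}.
\]
The last sum is finite, because $Y$ has $O(n)$ points in $B_n$ by (G4). Since
$L(\lambda_i)\to\infty$, the two estimates are incompatible. This proves
Theorem~\ref{thm:limit}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
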